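\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the privileged users theorem\\
for zero-error transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shannon capacity of a graph $G$ is
$c(G)=\sup_\ell\alpha(G^\ell)^{1/\ell}$, where $G^\ell$ is a strong
power and $\alpha$ is the independence number. It measures how much a
noisy channel can carry without error, and pooling channels amounts to
taking a disjoint union of graphs. Alon and Lubetzky proved that, given
any family $\mathcal F$ of sets of senders, one can give each sender a
graph on $n$ vertices so that a group has capacity at least $n^{1/|F|}$
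if it contains some $F\in\mathcal F$, and at most
$\exp((1+o(1))\sqrt{2\log n\log\log n})$ otherwise.

We give a short proof with the same bounds. The vertices are any $n$
words of length $k^2$ over $k$ letters, and adjacency is read off from
the prime factors of the Hamming distance $d$. The lower bound holds
because $d$ has at most one prime factor above $k$. The upper bound
comes from the rank of the matrix $(1-d(u,v)^{p-1})$ modulo a prime $p$.
The same two facts give explicit rainbow Ramsey colorings.
\end{abstract}

\section{Introduction}\label{sec-intro}

For the purposes of zero-error transmission, a noisy channel is a graph
$G$. Its vertices are the input letters, and an edge joins two letters
that the receiver might confuse. Messages of length $\ell$ are the
vertices of the strong power $G^\ell$, in which two $\ell$-tuples are
distinct and non-adjacent exactly when, in some coordinate, their
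entries are distinct and non-adjacent in $G$. An error-free code is thus
an independent set of $G^\ell$. Writing $\alpha$ for the independence
number, the Shannon capacity \cite{Shannon} is
\[
c(G)=\lim_{\ell\to\infty}\alpha(G^\ell)^{1/\ell}
    =\sup_{\ell\geq1}\alpha(G^\ell)^{1/\ell}.
\]

Senders who pool their channels $G_i$ obtain the disjoint union
$\sum_iG_i$. Shannon conjectured that capacity is additive under this
operation. Alon \cite{Alon} refuted the conjecture with a
superpolynomial gap, using a variant of the Ramsey graphs of Frankl and
Wilson \cite{FW}. Alon and Lubetzky \cite{AL} then showed that the
groups which profit from pooling can be prescribed at will. Given a
family $\mathcal F$ of nonempty subsets of $[t]=\{1,\dots,t\}$, call a
set $X\subseteq[t]$ \emph{privileged} if it contains a member of
$\mathcal F$. We give a short proof of their theorem in
Section~\ref{sec-capacity}. All logarithms are natural.

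\begin{theorem}[\cite{AL}]\label{thm-main}
Fix $t\geq2$ and a family $\mathcal F$ of nonempty subsets of $[t]$. For
all sufficiently large $n$ there are explicit $n$-vertex graphs
$G_1,\dots,G_t$ such that every $X\subseteq[t]$ satisfies the following.
\begin{enumerate}
\item If $F\subseteq X$ and $F\in\mathcal F$, then
$c(\sum_{i\in X}G_i)\geq n^{1/|F|}\geq n^{1/t}$.
\item If $X$ is unprivileged, then, as $n\to\infty$,
\[
c\Big(\sum_{i\in X}G_i\Big)\leq
\mathrm e^{(1+o(1))\sqrt{2\log n\log\log n}}.
\]
\end{enumerate}
\end{theorem}

The only earlier proof we know is that of \cite{AL}. It first encodes
$\mathcal F$ in the intersection pattern of an auxiliary set system, and
takes as vertices the $p^2$-subsets of a $p^3$-set. It then represents
each unprivileged union by polynomials in $|X|p^3$ variables, reduces
them to multilinear form, checks that they vanish as required both
inside and between the summands, and applies a representation theorem
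from \cite{Alon}.

We replace the subsets by unrestricted words. The upper bound then comes
from one explicit matrix, whose rank is small because each row is a sum
of functions of few letters. No polynomial representation or multilinear
reduction is needed, and there is nothing to check between summands. The
auxiliary set system also disappears, and the construction applies to
every large $n$ as it stands.

The underlying mechanism is not new. From \cite{AL} we keep the idea of
attaching primes to unprivileged sets, and the diagonal code that gives
the lower bound. The rank bound on capacity is due to Haemers
\cite{Haemers}. Low-rank matrices indexed by words were used for Ramsey
graphs by Grolmusz \cite{Grolmusz}, and Gopalan \cite{Gopalan} placed
the constructions of Frankl--Wilson, Alon and Grolmusz in a common
framework. Graphs defined by Hamming distance modulo a prime also occur
in \cite{ALpowers}. The dimension count in Lemma~\ref{lem-rank} is the
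standard one for codes with restricted distances modulo a prime; see
Frankl \cite{Frankl} and Babai, Snevily and Wilson \cite{BSW}. Our
contribution is the shorter route from these ideas to
Theorem~\ref{thm-main}, with no loss in either bound.

The Ramsey construction of \cite{AL} follows in the same way, as we show
in Section~\ref{sec-ramsey}.

\begin{proposition}[\cite{AL}]\label{prop-ramsey}
Let $n$ be large and $t\leq\sqrt{2\log n/(\log\log n)^3}$. The edges of
$K_n$ can be explicitly colored with $t$ colors so that every set of
vertices whose edges miss a color has size at most
$\mathrm e^{(1+o(1))\sqrt{8\log n\log\log n}}$.
\end{proposition}

\section{Graphs on words with high capacities for privileged
unions}\label{sec-capacity}

The only non-elementary fact we use, as does \cite{AL}, concerns the
distribution of primes. By the prime number theorem, for each fixed
$\delta>0$ the interval $(k,(1+\delta)k]$ contains
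$(\delta+o(1))k/\log k$ primes as $k\to\infty$. We prove the rest,
starting with Haemers' bound.

\begin{definition}
A matrix $M$ over a field, with rows and columns indexed by the vertices
of a graph $G$, \textbf{fits} $G$ if its diagonal entries are $1$ and
$M(u,v)=0$ whenever $u,v$ are distinct and non-adjacent.
\end{definition}

\begin{theorem}[\cite{Haemers}]\label{thm-haemers}
If $M$ fits $G$, then $c(G)\leq\rank M$.
\end{theorem}

\begin{proof}
The Kronecker power $M^{\otimes\ell}$ has entries $\prod_jM(u_j,v_j)$,
so its principal submatrix on any independent set of $G^\ell$ is an
identity matrix. Hence
$\alpha(G^\ell)\leq\rank(M^{\otimes\ell})=(\rank M)^\ell$.
\end{proof}

Given $n$, let $k$ be the least positive integer with $k^{k^2}\geq n$.
Then $\log n\sim k^2\log k$ and $\log\log n\sim2\log k$, so
\begin{equation}\label{eq-k}
2k\log k\sim\sqrt{2\log n\log\log n}.
\end{equation}
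Let $V$ be any set of $n$ words of length $k^2$ over the alphabet $[k]$,
say the first $n$ in lexicographic order. Let $d(u,v)$ be the number of
positions in which $u$ and $v$ differ. For a prime $p$, define a
$V\times V$ matrix over $\mathbb F_p$ by
\[
M_p(u,v)=1-d(u,v)^{p-1}.
\]
By Fermat's little theorem, this entry is $1$ if $p\mid d(u,v)$ and $0$
otherwise.

\begin{lemma}\label{lem-rank}
If $k<p\leq k^2$, then $\rank M_p\leq(\mathrm ek^2)^{p-1}$.
\end{lemma}

\begin{proof}
Put $m=p-1\geq k$. Substitute $d(u,v)=\sum_j\mathbf 1[u_j\neq v_j]$ and
multiply out the $m$-th power. This writes row $u$ of $M_p$ as a sum of
functions of $v$, each depending on at most $m$ positions. The functions
that depend only on a given set of $m$ positions form a space of
dimension at most $k^m$. Therefore
\[
\rank M_p\leq\binom{k^2}{m}k^m
\leq\Big(\frac{\mathrm ek^2}{m}\Big)^mk^m
\leq(\mathrm ek^2)^m.\qedhere
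\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-main}}]
Label the $2^t$ smallest primes above $k$ as $p_Y$, $Y\subseteq[t]$.
Since $t$ is fixed, each is $(1+o(1))k$, and so is at most $k^2$ for
large $n$. Define $G_i$ on $V$ by joining distinct words $u,v$ if and
only if
\[
p_Y\mid d(u,v)\quad\text{for some unprivileged set $Y$ containing $i$.}
\]

Suppose that $F\subseteq X$ with $F\in\mathcal F$. For distinct
$u,v\in V$ we have $1\leq d(u,v)\leq k^2$, so at most one $p_Y$ divides
$d(u,v)$. The set $\{i:uv\in E(G_i)\}$ is therefore empty or equal to a
single unprivileged set $Y$. In either case it omits some $i\in F$.
Hence the $n$ tuples $(v,\dots,v)$, $v\in V$, with one coordinate in
each summand $G_i$, $i\in F$, form an independent set of
$(\sum_{i\in X}G_i)^{|F|}$. This proves the first assertion.

Suppose that $X$ is unprivileged, and put $p=p_X$. For $i\in X$, all
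pairs of distinct words with $p\mid d(u,v)$ are edges of $G_i$, so $M_p$
fits $G_i$. The block-diagonal matrix with $|X|$ copies of $M_p$ then
fits $\sum_{i\in X}G_i$. By Theorem~\ref{thm-haemers} and
Lemma~\ref{lem-rank},
\[
c\Big(\sum_{i\in X}G_i\Big)\leq t\,(\mathrm ek^2)^{p-1}
=\mathrm e^{(1+o(1))2k\log k},
\]
and \eqref{eq-k} gives the second assertion.
\end{proof}

\begin{remark}
No proof that bounds the unprivileged unions by
Theorem~\ref{thm-haemers} can avoid using many characteristics. Take any
graphs satisfying the first assertion, and two distinct maximal
unprivileged sets $X,Y$. Suppose that $\sum_{i\in X}G_i$ and
$\sum_{i\in Y}G_i$ are fitted by matrices of rank at most $R$ over
fields of the same characteristic. Over a common extension field, a
principal submatrix of their direct sum fits $\sum_{i\in X\cup Y}G_i$.
Since $X\cup Y$ is privileged, $2R\geq n^{1/t}$. So each maximal
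unprivileged set needs a characteristic of its own.
\end{remark}

\section{Rainbow Ramsey colorings from Hamming
distances}\label{sec-ramsey}

\begin{proof}[\textbf{Proof of Proposition \ref{prop-ramsey}}]
Take $k$ and $V$ as in Section~\ref{sec-capacity}. The hypothesis gives
$t\leq(\frac12+o(1))k/\log k$, so for large $n$ the $t$ smallest primes
$p_1,\dots,p_t$ above $k$ are all at most $2k$. Give a pair of distinct
words $u,v$ the color $i$ if $p_i\mid d(u,v)$. As $1\leq d(u,v)\leq k^2$,
there is at most one such $i$. If there is none, use color $1$.

If no pair in $W\subseteq V$ has color $i$, then the principal submatrix
of $M_{p_i}$ on $W$ is an identity matrix. By Lemma~\ref{lem-rank} and
\eqref{eq-k},
\[
|W|\leq\rank M_{p_i}\leq(\mathrm ek^2)^{2k}
=\mathrm e^{(1+o(1))\sqrt{8\log n\log\log n}}.\qedhere
\]
\end{proof}

\end{document}
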